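\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand\Sph{\mathbb{S}^2}
\newcommand\HHH{\mathbb{H}^3}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CAT{\mathrm{CAT}}
\newcommand\area{\operatorname{Area}}

\title{Convex stars, octants, and acute triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Walsh proved that an abstract triangulation of $\Sph$ has an acute realization precisely when its right-angled Coxeter group is one-ended and word-hyperbolic. Their proof uses Andreev's theorem, the Hodgson--Rivin theorem and $\CAT(-1)$ geometry. We give a short proof that uses none of these. One direction follows from the strict convexity of vertex stars. For the other, we triangulate an octant of the sphere by means of Brouwer's fixed point theorem and Euler's formula.
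\end{abstract}

\section{Introduction}\label{s:intro}

This paper gives an elementary account of which triangulations of the sphere can be drawn with acute angles.

Let $L$ be an \emph{abstract triangulation} of the unit sphere $\Sph$, that is, a simplicial complex homeomorphic to it. Call $L$ \emph{acute} if it is isomorphic to a geodesic triangulation of $\Sph$ in which every angle is less than $\pi/2$. The \emph{right-angled Coxeter group} $C(L)$ has one generator for each vertex, with the relations $v^2=1$ for each vertex $v$ and $uv=vu$ for each edge $\{u,v\}$. The complex $L$ is \emph{flag} if any set of pairwise adjacent vertices spans a simplex, and \emph{no-square} if it has no chordless 4-cycle. Our aim is a simpler proof of the following result.

\begin{theorem}[Kim--Walsh \cite{KW}]\label{th:main}
For an abstract triangulation $L$ of $\Sph$, the following are equivalent.
\begin{enumerate}[(1)]
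\item $L$ is acute.
\item $L$ is flag no-square.
\item $C(L)$ is one-ended and word-hyperbolic.
\item $C(L)$ is isomorphic to the reflection group of a compact right-angled polyhedron in $\HHH$.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) comes down to one observation. In an acute triangulation the star of each vertex is strictly convex. If $v,u,v',w$ were a chordless 4-cycle, the arc from $u$ to $w$ would pass through the open stars of both $v$ and $v'$, and these are disjoint.

For the converse we prove the following directly.

\begin{theorem}\label{th:weights}
If $L$ is flag no-square, then there are a geodesic triangulation of $\Sph$ realizing $L$, with vertices $p_v$, and numbers $x_v\in(0,1)$ such that
\[
p_u\cdot p_v=x_ux_v\qquad\text{for every edge }\{u,v\}.
\]
\end{theorem}

Such a triangulation is acute by the law of cosines. To construct it, we first give the three vertices of one face the weight $x_v=0$. The faces that meet this face will fill seven octants of the sphere, and a fixed point argument fits all the other faces into the eighth. A small Lorentz transformation then makes every weight positive.

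Thus the equivalence (1)$\Leftrightarrow$(2) requires only elementary spherical geometry, Euler's formula, Brouwer's theorem, and the fact that a closed simply connected surface of curvature $1$ is isometric to $\Sph$. The equivalence of (2), (3) and (4) was known before \cite{KW}. We include its proof, which takes only a few more lines given the classical Theorem~\ref{th:poincare} on reflection groups.

Section~\ref{s:history} describes earlier work and what we take from it. Section~\ref{s:prelim} collects facts about triangles, planar graphs and Coxeter groups. Section~\ref{s:key} contains the convexity argument and the fixed point argument, and Section~\ref{s:main} deduces the two theorems. We close with a question in Section~\ref{s:further}.

\section{Acute triangulations and circle patterns}\label{s:history}

Earlier work bears on two separate matters: the obstructions to acuteness, and the construction of acute triangulations.

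For the obstructions, Kim and Walsh \cite{KW} turn an acute triangulation into a $\CAT(-1)$ complex on which $C(L)$ acts. They check Gromov's link condition with the help of hyperbolic cubes, Andreev's theorem \cite{Andreev,RHD} and the Hodgson--Rivin theorem \cite{HR}, and they note Moussong's lemma as an alternative. They also exclude empty 3-cycles by an elementary area estimate \cite[Lemma 9.3]{KW}. Convexity of stars has been used in neighboring subjects. Leung and Reiner \cite{LR} showed that the normal fan of an obtuse simple polytope has strongly convex stars, and that a complete simplicial fan with convex stars is flag; see also \cite[Section 1.2]{Adiprasito}. Section~\ref{s:stars} rests on the same idea, applied to 4-cycles as well as 3-cycles.

The known constructions use orthogonal circles. Maehara \cite{Maehara} introduced them for acute triangulations of plane polygons. On the sphere, the equation in Theorem~\ref{th:weights} says that the circles of radii $\arccos x_u$ and $\arccos x_v$ about $p_u$ and $p_v$ are orthogonal. That this forces acute angles is \cite[Lemma 9.2]{KW}, and we repeat the computation in Lemma~\ref{lem:triangle}. Theorem~\ref{th:weights} is a form of the existence theorem for compact right-angled polyhedra of Pogorelov \cite{Pogorelov} and Andreev \cite{Andreev}, which Kim and Walsh quote. Proofs of Andreev's theorem proceed by deformation of polyhedra \cite{RHD}, by methods modeled on uniformization \cite{BS}, or by degree theory on configurations of circles \cite{Zhou}.

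We follow Thurston \cite[Chapter 13]{Thurston} in taking the radii as unknowns, solving for the angle sums by a topological argument, and excluding degeneration with Euler's formula. His method works in Euclidean and hyperbolic geometry. Its adaptation to the sphere by Marden and Rodin \cite{MR} does not cover compact polyhedra; see \cite[Section 1]{RHD}. Spherical radii are harder to handle. Bobenko, Hoffmann and Springborn \cite[Section 8]{BHS} compute them from a non-convex functional, treating the direction of overall growth separately. What appears to be new here is the reduction to an octant, where the area supplies the estimates needed for a fixed point argument.

\section{Preliminaries}\label{s:prelim}

A \emph{spherical triangle} is the intersection of $\Sph$ with the cone spanned by three linearly independent vectors. So its sides and angles lie in $(0,\pi)$, as in \cite{KW}, and its area is its angle sum minus $\pi$.

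Throughout, $L$ is an abstract triangulation of $\Sph$ with vertex set $V$. It has $2|V|-4$ faces. If every 3-cycle of $L$ bounds a face, then $L$ is either flag or the boundary of a tetrahedron, since four pairwise adjacent vertices would span a 2-sphere in $L$.

\subsection{Weighted triangles}

For \emph{weights} $x,y,z\in[0,1)$, the matrix
\[
\begin{pmatrix}1&xy&xz\\ xy&1&yz\\ xz&yz&1\end{pmatrix}
=\begin{pmatrix}x\\y\\z\end{pmatrix}\begin{pmatrix}x&y&z\end{pmatrix}
+\operatorname{diag}(1-x^2,\,1-y^2,\,1-z^2)
\]
is positive definite. Hence there is a spherical triangle $\Delta(x,y,z)$, unique up to isometry, in which the cosine of each side is the product of the weights at its ends.

\begin{lemma}\label{lem:triangle}
\begin{enumerate}[(1)]
\item If all three weights are positive, then $\Delta(x,y,z)$ is acute.
\item If a vertex has weight $0$, then the angles at the other two vertices are right, and the angle at that vertex equals the area.
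\item Suppose the weights converge in $[0,1]^3$ and exactly $j$ of them tend to $1$. Then the sum of the angles at these $j$ vertices tends to $\min(j,2)\,\pi/2$. If $j\ge2$, the area tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha,\beta,\gamma$ be the angles at the vertices of weights $x,y,z$. By the law of cosines,
\[
\cos\alpha=\frac{yz\,(1-x^2)}{\sqrt{(1-x^2y^2)(1-x^2z^2)}},
\]
and similarly for $\beta$ and $\gamma$. This gives (1) and (2), and shows that no angle exceeds $\pi/2$.

For (3), if only $x$ tends to $1$, then $\cos\alpha\to0$. If only $y$ and $z$ tend to $1$, then $\cos\alpha\to1$. In this case the area $\alpha+\beta+\gamma-\pi$ lies in $(0,\alpha]$, so it tends to $0$ and $\beta+\gamma\to\pi$. If all three weights tend to $1$, then the sides and the area tend to $0$, so $\alpha+\beta+\gamma\to\pi$.
\end{proof}

\subsection{Flag no-square triangulations}

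The first lemma is well known.

\begin{lemma}\label{lem:connected}
If $L$ is flag no-square, then the graph $L^{(1)}$ cannot be disconnected by deleting at most four vertices.
\end{lemma}

\begin{proof}
Let $Z$ be a minimal disconnecting set. Each $v\in Z$ has a neighbor in every component of $L^{(1)}-Z$. So $Z$ disconnects the link of $v$, and contains two non-consecutive vertices of this cycle. These two are non-adjacent because $L$ is flag. Thus every vertex of $Z$ has two non-adjacent neighbors in $Z$. If $|Z|\le4$, this forces $Z$ to span a chordless 4-cycle.
\end{proof}

\begin{lemma}\label{lem:count}
Let $L$ be flag no-square, and let $A\subseteq V$ be non-empty with $|V\setminus A|\ge5$. Then
\[
\sum_{\sigma}\min(|\sigma\cap A|,2)>4|A|,
\]
where $\sigma$ runs over the faces of $L$.
\end{lemma}

\begin{proof}
Let $B=V\setminus A$ span $m$ edges and $f$ faces of $L$. A face with $0,1,2,3$ vertices in $A$ contains respectively $3,1,0,0$ of these edges. So the sum equals $2(2|V|-4)-2m+f$, and we must show that $4|B|-2m+f>8$.

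The graph spanned by $B$ divides the sphere into regions. These are the $f$ faces and $g\ge1$ further regions, each containing a vertex of $A$. Each further region has at least five vertices of $B$ on its boundary. Otherwise its boundary vertices would separate a vertex of $A$ from some other vertex of $B$, contrary to Lemma~\ref{lem:connected}.

Make the graph connected by successively drawing arcs between vertices in different components. No region is divided, and the new graph has $m'\ge m$ edges. Counting the sides of the regions gives $2m'\ge3f+5g$, and Euler's formula gives $|B|=2+m'-f-g$. Therefore
\[
4|B|-2m+f\ \ge\ 8+2m'-3f-4g\ \ge\ 8+g.\qedhere
\]
\end{proof}

\subsection{Right-angled Coxeter groups}

The facts in this subsection are standard, and are needed only for conditions (3) and (4) of Theorem~\ref{th:main}.

\begin{lemma}\label{lem:group}
If $C(L)$ is one-ended and word-hyperbolic, then $L$ is flag no-square.
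\end{lemma}

\begin{proof}
The group of an induced subgraph embeds in $C(L)$, since killing the other generators is a retraction. A chordless 4-cycle would therefore give a subgroup $D_\infty\times D_\infty\supseteq\Z^2$, which a word-hyperbolic group cannot contain. A 3-cycle that bounds no face has vertices on both sides. It would split $C(L)$ as a nontrivial amalgam over $(\Z/2\Z)^3$, which is impossible for a one-ended group. Finally, $L$ is not the boundary of a tetrahedron because $C(L)$ is infinite.
\end{proof}

The next statement combines Poincar\'e's polyhedron theorem \cite[Theorem 6.4.3]{Davis} with the \v{S}varc--Milnor lemma \cite[Proposition I.8.19]{BH}.

\begin{theorem}\label{th:poincare}
Let $P\subseteq\HHH$ be a compact convex right-angled polyhedron whose boundary is dual to $L$. The reflections in its faces generate a discrete group isomorphic to $C(L)$, with fundamental domain $P$. This group is quasi-isometric to $\HHH$, and hence one-ended and word-hyperbolic.
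\end{theorem}

\section{Key ingredients of the proof}\label{s:key}

\subsection{Convex stars}\label{s:stars}

The \emph{star} of a vertex $v$ is the union of the faces containing $v$. It is a disk bounded by the link of $v$. Its interior, the \emph{open star}, is the union of the open simplices having $v$ as a vertex. In particular, the open stars of two non-adjacent vertices are disjoint.

\begin{lemma}\label{lem:star}
In an acute triangulation of $\Sph$, let $u$ and $w$ be non-consecutive vertices of the link of $v$. Then $u$ and $w$ are not antipodal, and the interior of the shortest arc between them lies in the open star of $v$.
\end{lemma}

\begin{proof}
In a triangle with acute angles $\alpha,\beta,\gamma$, the side opposite $\alpha$ has cosine $(\cos\alpha+\cos\beta\cos\gamma)/(\sin\beta\sin\gamma)>0$. So all edges are shorter than $\pi/2$, and the star of $v$ lies in the open hemisphere centered at $v$. Each interior angle of the star is a sum of two acute angles, so it is less than $\pi$. Central projection of the hemisphere therefore takes the star to a simple plane polygon with all interior angles less than $\pi$. Such a polygon is strictly convex, so its diagonals run through its interior.
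\end{proof}

\begin{proposition}\label{p:necessary}
An acute triangulation of $\Sph$ is flag no-square.
\end{proposition}

\begin{proof}
Let $v,u,w$ be a 3-cycle. The edge $uw$ misses the open star of $v$. By Lemma~\ref{lem:star}, $u$ and $w$ are consecutive in the link of $v$, so the cycle bounds a face. The triangulation is not the boundary of a tetrahedron, since three acute angles cannot sum to $2\pi$. Hence it is flag.

Let $v,u,v',w$ be a 4-cycle in which $u$ and $w$ are not adjacent. By Lemma~\ref{lem:star}, the midpoint of the shortest arc from $u$ to $w$ lies in the open stars of both $v$ and $v'$. Hence $v$ and $v'$ are adjacent.
\end{proof}

\subsection{Triangulating an octant}\label{s:octant}

In this subsection $L$ is flag no-square. Fix a face $a_1a_2a_3$ and put $W=V\setminus\{a_1,a_2,a_3\}$. For $\{i,j,k\}=\{1,2,3\}$, let $b_ia_ja_k$ be the other face on the edge $a_ja_k$. Since $L$ is flag, $b_i$ is the only common neighbor of $a_j$ and $a_k$ in $W$, and $b_i$ is not adjacent to $a_i$. So $b_1,b_2,b_3$ are distinct. They are also pairwise non-adjacent, as otherwise $b_i,a_j,a_i,b_j$ would be a chordless 4-cycle.

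Deleting $a_j$ and $a_k$ from the link of $a_i$ leaves a path $S_i$ from $b_j$ to $b_k$. The paths $S_1,S_2,S_3$ meet only at their endpoints. They form a simple closed curve, which is the frontier of the union of the open stars of $a_1,a_2,a_3$. The complement of this union is therefore a triangulated disk $D$ with vertex set $W$. We call the $S_i$ its \emph{sides} and the $b_i$ its \emph{corners}. For $v\in W$ put
\[
\tau_v=\begin{cases}
\pi/2&\text{if $v$ is a corner,}\\
\pi&\text{if $v$ is any other vertex of $\partial D$,}\\
2\pi&\text{if $v$ is an interior vertex of $D$.}
\end{cases}
\]
These are the angle sums that $D$ would have as a triangulation of an octant.

Given $x\in[0,1)^W$, set $x_{a_1}=x_{a_2}=x_{a_3}=0$ and give each face $uvw$ of $L$ the shape $\Delta(x_u,x_v,x_w)$. For $v\in W$, let $\theta_v$ be the angle sum at $v$ in $D$, and define
\[
K_v=\theta_v-\tau_v,\qquad \mu=\sum_{v\in W}K_v.
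\]
These are continuous functions of $x$. In the three cases above, $v$ lies in respectively $3$, $2$ and $0$ faces outside $D$, and each of them has a right angle at $v$ by Lemma~\ref{lem:triangle}(2). Hence
\begin{equation}\label{eq:K}
K_v=(\text{angle sum at $v$ in $L$})-2\pi.
\end{equation}
If $D$ has $n$ faces, then $\sum\theta_v=n\pi+\area(D)$, while $\sum\tau_v=n\pi+\pi/2$ by Euler's formula. Hence
\begin{equation}\label{eq:mu}
\mu=\area(D)-\pi/2.
\end{equation}

\begin{lemma}\label{lem:zero}
If $v\in W$ and $x_v=0$, then $K_v<\mu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangle}(2), $\theta_v$ is the total area of the faces of $D$ at $v$. So $\theta_v\le\area(D)$. If $v$ is a corner, this inequality is strict, since $v$ is not adjacent to the other corners. If $v$ is not a corner, then $\tau_v>\pi/2$. In both cases $\theta_v-\tau_v<\area(D)-\pi/2$.
\end{proof}

\begin{proposition}\label{p:octant}
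There exists $x\in(0,1)^W$ such that $\theta_v=\tau_v$ for all $v\in W$.
\end{proposition}

\begin{proof}
Let $0<\epsilon<1$. Map the cube $[0,1-\epsilon]^W$ to itself by replacing each coordinate $x_v$ with the point of $[0,1-\epsilon]$ nearest to
\[
x_v+\mu(x)-K_v(x).
\]
By Brouwer's theorem this map has a fixed point $x$. Lemma~\ref{lem:zero} shows that no coordinate of $x$ is $0$. Consequently, for every $v\in W$,
\begin{equation}\label{eq:fixed}
K_v\le\mu,\quad\text{with equality if }x_v<1-\epsilon.
\end{equation}
Summing over $v$ gives $\mu\le|W|\mu$, so $\mu\ge0$. If no coordinate equals $1-\epsilon$, then $\mu=|W|\mu$. In that case $K_v=\mu=0$ for all $v$, and we are done.

Suppose instead that for every $\epsilon$ the fixed point has a coordinate equal to $1-\epsilon$. Choose a sequence $\epsilon\to0$ along which the fixed points converge in $[0,1]^W$. Let $A\subseteq W$ be the non-empty set of vertices whose weights tend to $1$.

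Since $\mu\ge0$, we have $\area(D)\ge\pi/2$ along the sequence by \eqref{eq:mu}. The faces with at least two vertices in $A$ have area tending to $0$ by Lemma~\ref{lem:triangle}(3). So some face of $D$ has two vertices outside $A$. Thus $|W\setminus A|\ge2$ and $|V\setminus A|\ge5$. By \eqref{eq:K} and Lemmas~\ref{lem:triangle}(3) and~\ref{lem:count},
\[
\sum_{v\in A}K_v\ \longrightarrow\ \frac\pi2\sum_\sigma\min(|\sigma\cap A|,2)-2\pi|A|\ >\ 0.
\]
On the other hand, for small $\epsilon$ in the sequence, \eqref{eq:fixed} gives $K_v=\mu$ for all $v\in W\setminus A$. Then
\[
\sum_{v\in A}K_v=\mu-|W\setminus A|\,\mu\ \le\ 0,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{th:weights}]
Give $D$ the weights of Proposition~\ref{p:octant}. We first check that $D$ is then an octant. Take eight copies of $D$ indexed by $(\Z/2\Z)^3$, and glue two copies along $S_i$ whenever their indices differ only in the $i$th place. The result is a topological sphere made of spherical triangles, with angle sum $2\pi$ at every vertex. It is a closed simply connected surface of curvature $1$, so it is isometric to $\Sph$. The three generators of $(\Z/2\Z)^3$ act on it by distinct commuting isometries, each with a closed curve as its fixed set. They are therefore the reflections in three mutually perpendicular planes. So in suitable coordinates $D$ is the octant $\{\xi_1,\xi_2,\xi_3\le0\}$, with $S_i\subseteq\{\xi_i=0\}$ and $b_i=-e_i$, where $e_1,e_2,e_3$ is the standard basis.

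Place $a_i$ at $e_i$. The face $a_1a_2a_3$ becomes the positive octant. The faces $b_ia_ja_k$ become the three octants with two positive coordinates. The faces joining $a_i$ to the edges of $S_i$ fill the octant in which only $\xi_i$ is positive. We have now realized $L$ by a geodesic triangulation whose vertices $p_v$ satisfy $p_u\cdot p_v=x_ux_v$ on every edge. It remains to make the weights of the $a_i$ positive.

Equip $\R^3\times\R$ with the Lorentz form $\langle(p,x),(p',x')\rangle=p\cdot p'-xx'$. The vectors $n_v=(p_v,x_v)$ satisfy
\begin{equation}\label{eq:lorentz}
\langle n_v,n_v\rangle>0\ \text{ for every vertex},\qquad
\langle n_u,n_v\rangle=0\ \text{ for every edge}.
\end{equation}
Let $q=(1,1,1)/\sqrt3$, and apply the Lorentz boost in the direction $q$ with a small parameter $t>0$. This preserves \eqref{eq:lorentz}, and the last coordinate of $n_v$ becomes
\[
x_v\cosh t+(p_v\cdot q)\sinh t.
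\]
For $v=a_i$ this is positive because $e_i\cdot q>0$. For $v\in W$ it is positive when $t$ is small, because $x_v>0$. Rescale each new vector by a positive factor to the form $(p_v',x_v')$ with $|p'_v|=1$. By \eqref{eq:lorentz}, we have $0<x_v'<1$, and $p_u'\cdot p_v'=x_u'x_v'$ on every edge.

As $t\to0$ we have $p_v'\to p_v$, so for small $t$ the points $p_v'$ still span a geodesic triangulation realizing $L$. Indeed, consider the self-map of $\R^3$ that is linear on the cone over each face and sends each $p_v$ to $p_v'$. It differs from the identity by a map of Lipschitz constant less than $1$, so it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{p:necessary} gives (1)$\Rightarrow$(2). Theorem~\ref{th:weights} and Lemma~\ref{lem:triangle}(1) give (2)$\Rightarrow$(1). Theorem~\ref{th:poincare} and Lemma~\ref{lem:group} give (4)$\Rightarrow$(3)$\Rightarrow$(2).

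For (2)$\Rightarrow$(4), take $p_v$ and $x_v$ from Theorem~\ref{th:weights}. We write down the vertices of the polyhedron. For each face $\sigma$ of $L$, put
\[
s_\sigma=\sum_{v\in\sigma}\frac{x_v^2}{1-x_v^2},\qquad
c_\sigma=\frac1{1+s_\sigma}\sum_{v\in\sigma}\frac{x_v}{1-x_v^2}\,p_v.
\]
Then $c_\sigma\cdot p_v=x_v$ for $v\in\sigma$, and so $|c_\sigma|^2=s_\sigma/(1+s_\sigma)<1$. Also, $c_\sigma$ lies in the interior of the cone over $\sigma$.

Define a continuous function $h$ on $\R^3$ by $h(\xi)=c_\sigma\cdot\xi$ on the cone over $\sigma$. If $\sigma$ and $\sigma'$ share an edge, then $c_\sigma-c_{\sigma'}$ is normal to the plane spanned by that edge. It points to the side of $\sigma$, because $c_\sigma$ lies on that side and $c_{\sigma'}$ on the other. Hence the slope of $h$ along a generic line increases strictly at each passage from one cone to the next. So $h$ is convex, and the cones are its maximal domains of linearity. In other words, $h$ is the support function of the convex hull $P$ of the points $c_\sigma$, and the cones form the normal fan of $P$.

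Thus $\partial P$ is dual to $L$, the faces of $P$ lie in the planes $\xi\cdot p_v=x_v$, and $P$ is contained in the open unit ball. Regard this ball as the Klein model of $\HHH$. The face planes have Lorentz normals $(p_v,x_v)$, so adjacent faces are perpendicular. Theorem~\ref{th:poincare} now gives (4).
\end{proof}

\section{Further questions}\label{s:further}

Kim and Walsh also treat Coxeter groups in which each face of $L$ has edge labels of the form $(2,2,p)$, and they deduce hyperbolicity from suitable bounds on angles and side lengths \cite[Section 8]{KW}. We have not reproved that extension. Its bounds allow obtuse angles, so the proof of Lemma~\ref{lem:star} does not apply.

\begin{question}
Does that extension follow from the convexity of some other unions of faces, in place of vertex stars?
\end{question}

\end{document}
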